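\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\no}{\noindent}
\newcommand{\D}{{\cal D}}

\begin{document}

\centerline{\bf PREONS AS THE CROSSINGS OF A KNOT}

\vskip1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\no{\bf Abstract.} It is shown that the crossings of any open knot diagram fall into four types, which carry the charges of the four $SL_q(2)$ preons $(a,b,c,d)$ and which add up to the writhe and rotation of the diagram. We find all the preon contents that can be tied in a given torus knot or in the figure-eight knot, and all those that can be knotted in any way. The four fermionic trefoils have the net contents $(a^3,c^3,ab^2,cd^2)$ previously assigned to them. The quark trefoils can be made of exactly three preons, but each lepton trefoil needs an additional pair, and no conserved additive charge rule on open diagrams avoids this. Under the further hypothesis that colors are Kauffman states, anomaly cancellation singles out the $(2,N)$ torus knot as the $N$-preon quark and gives the quark charges of the standard theory with $N$ colors.

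\section{Introduction}

In the knot model of Finkelstein$^{1}$ a particle carries an element $\D^{N/2}_{\frac w2\frac{r+1}2}$ of a representation of $SL_q(2)$. The indices are taken from a plane knot diagram with $N$ crossings, writhe $w$ and rotation $r$. For four trefoil diagrams this element is one of the monomials $a^3$, $c^3$, $ab^2$, $cd^2$, and the generators $(a,b,c,d)$ are read as preons. They have the electric charges proposed by Harari and Shupe,$^{2}$ whose scheme also has a version in terms of braided ribbons.$^{3}$

The equality between the number of preons and the number of crossings in Ref.~1 is an equality of indices. In the later development of the model$^{4}$ the preons are drawn at the crossings, $r+1$ is replaced by $r+o$ with an odd ``zero-point rotation'' $o$, and the physical states are postulated to be those whose indices belong to a classical knot. We know of no rule, however, that tells which preon a given crossing is, and of no determination of the composites that can be tied in a given knot.

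Here we give such a rule for every diagram, and we solve the converse problem completely for an infinite class of knots. The main results are the exact sets of preon contents (4.7)--(4.10), the exact spectrum (4.6), and Table 2, which sharpens the result of Ref.~1 for the four fermion families. Section 6 adds one physical hypothesis, on which nothing before it depends.

The tools are known. The rule rests on Whitney's formula for the rotation of a plane curve.$^{5}$ The number of charged preons turns out to be the warping degree of the diagram,$^{6,7}$ whose minimum for torus knots was found by Ozawa.$^{6}$ The minimum of $N$ for these knots was found by Murasugi,$^{8}$ by an argument that Gruber$^{9}$ extended to their connected sums and that we also use. These are two minima over the set of preon contents. We determine the whole set.

\section{The Open Knot Representation}

An open (or long) diagram $L$ is a smooth immersed line $\gamma(\lambda)$ in the plane, equal to $(\lambda,0)$ for large $|\lambda|$, whose only singularities are $N$ transverse double points, with an overpass chosen at each. Joining the two ends through the lower half plane gives the clockwise closure. The knot type $K$ of $L$ is that of its closure. Let $\rho$ be the total turning of the tangent of $L$ in units of $2\pi$. Since the closing arc turns through $-2\pi$, the rotation $r$ of the clockwise closure satisfies
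\begin{equation}
\rho=r+1 . \tag{2.1}
\end{equation}
The counterclockwise closure has $\rho=r-1$.

Smoothing every crossing in the way that respects the orientation does not change the total turning. A closed plane diagram then becomes $S$ disjoint Seifert circles, each with turning $\eta=\pm1$. An open diagram becomes an embedded line, with no net turning, and $S-1$ circles, where $S$ refers to the closure. Hence
\begin{equation}
|r|\le S\quad\mbox{(closed)},\qquad |\rho|\le S-1\quad\mbox{(open)}. \tag{2.2}
\end{equation}

A closed plane diagram $P$ may be cut open at any point $x$ other than a crossing, by regarding $P$ as drawn on the sphere and moving $x$ to infinity. This changes neither $K$, $N$, $S$ nor the signs of the crossings. The Seifert circle through $x$ becomes the line, the circles enclosing $x$ reverse their $\eta$, and the others keep it. Let $\iota$ and $\iota'$ be the winding numbers of $P$ about the two regions next to $x$. Then $\iota+\iota'$ is the $\eta$ of the circle through $x$ plus twice the sum of $\eta$ over the enclosing circles, and we recover the known relation$^{5}$
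\begin{equation}
\rho=r+o,\qquad o=-(\iota+\iota'). \tag{2.3}
\end{equation}
This gives the odd integer $o$ a geometric meaning: it records where the loop is cut. A cut on an outer arc gives $o=+1$ if the arc runs clockwise and $o=-1$ otherwise.

Two diagrams are regularly isotopic if they are related by planar isotopy and the second and third Reidemeister moves. By Trace's theorem$^{10}$ two oriented closed plane diagrams are regularly isotopic if and only if they have the same $(K,w,r)$. We call $L$ an {\it open form} of $P$ if its clockwise closure is regularly isotopic to $P$. Equivalently,
\begin{equation}
K(L)=K(P),\qquad w(L)=w(P),\qquad \rho(L)=r(P)+1 . \tag{2.4}
\end{equation}

\section{The Crossing Representation of Preons}

An open diagram passes through each crossing twice, in a definite order. Let $\tau_1$ and $\tau_2$ be the tangents at the first and second passage. The crossing then has two signs,
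\begin{equation}
\sigma={\rm sign}\det(\tau_{\rm over},\tau_{\rm under}),\qquad
\epsilon={\rm sign}\det(\tau_2,\tau_1). \tag{3.1}
\end{equation}
The first is the usual sign, whose sum is $w$. The two agree exactly when the first passage is an underpass. We identify the crossing with the preon $\D^{1/2}_{\frac\sigma2\frac\epsilon2}$, which in Ref.~1 has $t_3=-\sigma/6$, $t_0=-\epsilon/6$ and $Q=e(t_3+t_0)$. The result is Table 1.
\[
\begin{array}{c|ccc|rrr}
 & \sigma & \epsilon & \mbox{first passage} & t_3 & t_0 & Q\\ \hline
a & + & + & \mbox{under} & -1/6 & -1/6 & -e/3\\
b & + & - & \mbox{over} & -1/6 & 1/6 & 0\\
c & - & + & \mbox{over} & 1/6 & -1/6 & 0\\
d & - & - & \mbox{under} & 1/6 & 1/6 & e/3
\end{array}
\]
\begin{center}{\bf Table 1.}\end{center}

Whitney's formula$^{5}$ states that $\sum\epsilon=\rho$. We recall the standard proof in order to fix the sign. For large $\Lambda$ consider, on the triangle $-\Lambda\le\lambda\le\lambda'\le\Lambda$, the vector field
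\begin{equation}
V(\lambda,\lambda')=\frac{\gamma(\lambda')-\gamma(\lambda)}{\lambda'-\lambda},\qquad V(\lambda,\lambda)=\dot\gamma(\lambda). \tag{3.2}
\end{equation}
Its zeros are the crossings, and its Jacobian at a zero is $\det(\tau_2,\tau_1)/(\lambda'-\lambda)^2$. The counterclockwise boundary of the triangle follows the diagonal with $\lambda$ increasing, and there $V$ turns $\rho$ times. On the other two sides the first component of $V$ is positive. The sum $\sum\epsilon$ of the indices of the zeros is therefore $\rho$.

If $L$ has $(n_a,n_b,n_c,n_d)$ crossings of the four types, it follows that
\begin{equation}
\begin{array}{rcl}
N&=&n_a+n_b+n_c+n_d,\\
w&=&n_a+n_b-n_c-n_d,\\
\rho&=&n_a-n_b+n_c-n_d .
\end{array} \tag{3.3}
\end{equation}
These are exactly the conditions$^{1}$ on the exponents of a term of $\D^{N/2}_{\frac w2\frac\rho2}$. We call $a^{n_a}b^{n_b}c^{n_c}d^{n_d}$ the {\it content} of $L$. {\bf Therefore the crossings of any open diagram are the preons of one term of $\D^{N/2}_{\frac w2\frac\rho2}$, and their charges add up to $t_3=-w/6$ and $t_0=-\rho/6$.} The different terms of one matrix element are distinguished by $n_a+n_d$, the number of crossings first met as underpasses. This is the warping degree. From now on contents serve only for counting, and we let their letters commute.

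The Reidemeister moves now become preon processes. The first move creates or removes a curl, which may be of any of the four types. The second creates or removes two crossings with opposite $\sigma$ and equal $\sigma\epsilon$, that is, a pair $ad$ or $bc$. The third changes no type. Switching all crossings gives the mirror knot and interchanges $a\leftrightarrow c$, $b\leftrightarrow d$. Reflecting the plane in the axis interchanges $a\leftrightarrow d$, $b\leftrightarrow c$, which is charge conjugation.

There is little freedom in this assignment of charge. Let $F=(t_3,t_0)$ be any function on open diagrams that
\begin{itemize}
\item[(i)] is invariant under regular isotopy,
\item[(ii)] is additive when diagrams are joined end to end, and
\item[(iii)] has the values of Table 1 on the four diagrams with one crossing.
\end{itemize}
A small curl can be slid to the far end of the strand by second and third moves, and it keeps its type. Inserting a curl anywhere thus changes $F$ by the corresponding entry of Table 1. Then $F+\frac16(w,\rho)$ is invariant under all three moves. Since these connect any two open diagrams of the same oriented knot,
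\begin{equation}
F=-\tfrac16(w,\rho)+h(K), \tag{3.4}
\end{equation}
where $h$ depends only on the knot type. If $F$ is a sum over crossings of terms depending only on $(\sigma,\epsilon)$, then $h=0$ by (iii).

\section{The Preon Content of a Knot}

Let $I(K)$ be the set of contents of all open diagrams of $K$. It is a knot invariant. Since curls may be added freely, it contains every monomial multiple of each of its members. For the unknot it contains all monomials. We first bound $I(K)$ and then show that for many knots the bounds leave no gap.

The Seifert surface of a diagram has genus $\frac12(N-S+1)$, which is at least the genus $g(K)$. By (2.2) and (3.3),
\begin{equation}
n_a+n_c\ge g(K),\qquad n_b+n_d\ge g(K). \tag{4.1}
\end{equation}

If the $a$ and $d$ crossings are switched, every crossing is first met as an overpass, and the diagram is unknotted. Switching the $b$ and $c$ crossings also unknots it. With $u(K)$ the unknotting number,
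\begin{equation}
n_a+n_d\ge u(K),\qquad n_b+n_c\ge u(K). \tag{4.2}
\end{equation}

Rasmussen's invariant$^{11}$ $s(K)$ vanishes for the unknot, and it equals $N-S+1$ for a diagram with only positive crossings. If $K_-$ arises from $K_+$ by switching a positive crossing, then $s(K_-)\le s(K_+)\le s(K_-)+2$. In the first unknotting above only the $n_a$ positive crossings can lower $s$, each by at most 2, and in the second only the $n_b$. Hence
\begin{equation}
n_a\ge\tfrac12 s(K),\qquad n_b\ge\tfrac12 s(K). \tag{4.3}
\end{equation}

Finally let $H(v,z)$ be the HOMFLY polynomial of $K$, defined by $v^{-1}H_+-vH_-=zH_0$ and $H=1$ for the unknot. Let $\alpha_-$ and $\alpha_+$ be its lowest and highest degree in $v$, and $\mu$ its degree in $z$. Morton's inequalities$^{12,13}$ state that every diagram of $K$ obeys
\begin{equation}
w-S+1\le\alpha_-,\qquad \alpha_+\le w+S-1,\qquad \mu\le N-S+1 . \tag{4.4}
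\end{equation}
Write $n_\pm=\frac12(N\pm w)$, so that $n_+=n_a+n_b$ and $n_-=n_c+n_d$. Eliminating $S$ from (4.4) and (2.2) gives
\begin{equation}
n_+\ge\tfrac12(\mu+\alpha_+),\qquad n_-\ge\tfrac12(\mu-\alpha_-),\qquad N\ge\mu+|\rho| . \tag{4.5}
\end{equation}

Call a closed braid diagram of a knot {\it tight} if all three relations (4.4) are equalities. The third is an equality whenever each braid generator occurs with only one sign. In that case the Seifert surface is a fibre,$^{14}$ so that the Conway polynomial $H(1,z)$ has degree $N-S+1$. The first two are equalities for positive braids that contain a full twist,$^{13}$ and for reduced alternating closed braids.$^{8,15}$ Both classes are therefore tight. The first contains the torus knot $T(p,p')$, $2\le p<p'$, as a braid on $p$ strands, and the second contains the figure-eight knot. Mirror images of tight braids are tight. So are connected sums, since $H$ is multiplicative while $N$, $w$ and $S-1$ are additive.

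Suppose that $K$ has a tight braid with $S^0$ strands and $N^0=n_+^0+n_-^0$ crossings. Then $\mu=N^0-S^0+1$, and the first two bounds in (4.5) read $n_\pm\ge n_\pm^0$. Draw the braid counterclockwise, so that $r=S^0$. Cuts on its successive Seifert circles have $\iota+\iota'=1,3,\dots,2S^0-1$. By (2.3) they give open diagrams with the same $n_\pm^0$ and with
\[
\rho=S^0-1,\ S^0-3,\ \dots,\ 1-S^0 .
\]
Now add $n_+-n_+^0$ positive and $n_--n_-^0$ negative curls. The sign $\epsilon$ of each curl is arbitrary. We therefore reach every $\rho\equiv N\pmod 2$ with $|\rho|\le S^0-1+N-N^0=N-\mu$, which is all that (4.5) allows. {\bf A knot with a tight braid has an open diagram with indices $(N,w,\rho)$ if and only if $N\equiv w\equiv\rho\pmod2$ and}
\begin{equation}
N\ \ge\ \max\left(2n_+^0-w,\ \ 2n_-^0+w,\ \ \mu+|\rho|\right). \tag{4.6}
\end{equation}
The right side is the exact least number of preons with which $K$ can carry a given $t_3$ and $t_0$. For closed plane diagrams the same statement holds with $N\equiv w\equiv r+1$ and with $|r|-1$ in place of $|\rho|$. This is necessary by (2.2) and (4.4), and sufficient because an open diagram can be closed in either direction.

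If the tight braid is positive, all four preon numbers can be determined. In this case $s(K)=N^0-S^0+1=2g$, where $g$ is the genus. By (4.3) and (4.5) every content has $n_a\ge g$, $n_b\ge g$ and $n_a+n_b\ge N^0=2g+S^0-1$. It is thus a multiple of one of the monomials
\[
a^{g+i}\,b^{g+S^0-1-i},\qquad i=0,\dots,S^0-1 .
\]
By (3.3) these are precisely the contents of the $S^0$ cuts made above. Let $(a,b)^k$ stand for the set of all multiples of monomials of degree $k$ in $a$ and $b$. {\bf For every knot with a positive tight braid}
\begin{equation}
I(K)=(ab)^g\,(a,b)^{S^0-1}, \tag{4.7}
\end{equation}
{\bf and in particular for every positive torus knot}
\begin{equation}
I\big(T(p,p')\big)=(ab)^{(p-1)(p'-1)/2}\,(a,b)^{p-1}. \tag{4.8}
\end{equation}
For the mirror knots one replaces $(a,b)$ by $(c,d)$. The right- and left-handed trefoils have
\begin{equation}
I(3_1^+)=ab\,(a,b),\qquad I(3_1^-)=cd\,(c,d). \tag{4.9}
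\end{equation}

For any nontrivial knot the four sums in (4.1) and (4.2) are positive. If $n_a$ or $n_b$ vanishes, then $n_c$ and $n_d$ are both positive. {\it A knotted content is therefore divisible by $ab$ or by $cd$.}

The figure-eight knot has a tight braid with $n_\pm^0=2$ and $\mu=2$. Its contents thus have $n_\pm\ge2$, and they lie in the right side of
\begin{equation}
I(4_1)=ab\,(c,d)^2\ \cup\ cd\,(a,b)^2 . \tag{4.10}
\end{equation}
To prove equality we must realize the five generators. By (4.6) there are diagrams with $N=4$, $w=0$ and $\rho=0,\pm2$. For $\rho=0$ the candidates are $abcd$, $a^2d^2$ and $b^2c^2$, and only the first can be knotted. For $\rho=2$ they are $a^2cd$ and $abc^2$. Switching all crossings interchanges these two and preserves the knot, which is amphichiral, so both occur. For $\rho=-2$ the same argument gives $b^2cd$ and $abd^2$.

These three knots already exhaust the knotted contents. A multiple of $ab$ with $n_+\ge3$ lies in $I(3_1^+)$, and one with $n_-\ge2$ lies in $I(4_1)$. Only $ab$, $abc$ and $abd$ remain. A diagram with $N\le3$ is an unknot or a trefoil, so (4.9) excludes them. The multiples of $cd$ are treated in the same way. {\bf A monomial is the content of a knotted diagram if and only if it is divisible by $ab$ or $cd$ and is not one of}
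\begin{equation}
ab,\quad abc,\quad abd,\quad cd,\quad acd,\quad bcd . \tag{4.11}
\end{equation}

\no{\it Remark:} The same three knots give the spectrum to which Ref.~4 restricts the model. A closed plane diagram of a nontrivial knot with indices $(N,w,r)$ exists if and only if $N\equiv w\equiv r+1\pmod2$, $|w|\le N$, $|r|\le N-1$, and either $N\ge4$ or $N=|w|=3$. The bound on $r$ follows from (2.2) and $N-S+1\ge2$. Existence follows from the closed form of (4.6), with a trefoil if $\max(n_+,n_-)\ge3$ and with the figure-eight knot if $n_+=n_-=2$.

\section{The Interpretation of the Four Trefoils}

Every closed diagram $P$ with $N$ crossings has an open form with at most $N+2$. One cuts it on an outer arc, and if that cut has $o=-1$ one appends the two curls $a$ and $c$, which raise $\rho$ by 2 and leave $w$ unchanged. By (2.4) and (3.3) all open forms of $P$ have the same net preon numbers
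\begin{equation}
n_a-n_d=\tfrac12(w+r+1),\qquad n_b-n_c=\tfrac12(w-r-1). \tag{5.1}
\end{equation}
The content is thus a fixed {\it net content} multiplied by a factor $(ad)^k(bc)^l$ of pairs. Conversely, by (2.4), every monomial of this form that lies in $I(K)$ is the content of an open form of $P$. Applying (4.9) to the four trefoils of Ref.~1 we obtain Table 2, in which $k$ and $l$ run over all integers $\ge0$.
\[
\begin{array}{c|c|c|c|c}
\mbox{Family} & (w,r) & \mbox{Net content} & \mbox{All contents} & \mbox{Least }N\\ \hline
(e,\mu,\tau) & (3,2) & a^3 & a^3\,(ad)^k(bc)^{l+1} & 5\\
(\nu_e,\nu_\mu,\nu_\tau) & (-3,2) & c^3 & c^3\,(ad)^{k+1}(bc)^{l} & 5\\
(d,s,b) & (3,-2) & ab^2 & ab^2\,(ad)^k(bc)^l & 3\\
(u,c,t) & (-3,-2) & cd^2 & cd^2\,(ad)^k(bc)^l & 3
\end{array}
\]
\begin{center}{\bf Table 2.}\end{center}

The third column recovers the four monomials of Ref.~1, now by counting crossings. The last two columns go further. {\bf The quark trefoils can be made of exactly three preons, one at each crossing, while the lepton trefoils need at least five: $a^3bc$ for the charged leptons and $ac^3d$ for the neutrinos.} No other nontrivial knot does better, since $|\rho|=3$ and (4.1) imply $N\ge5$.

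The extra pair cannot be removed by changing the rule. By (4.9) an open trefoil with three crossings has $w$ fixed by its handedness and has $\rho=\pm1$. For any $F$ obeying (i)--(iii), Eq.~(3.4) then shows that two such trefoils of the same handedness have equal $t_3$ and have $t_0$ differing by at most $\frac13$. But two distinct families with equal $t_3$ differ in $t_0$ by $\frac23$. Each handedness can therefore carry at most one family, and the four families cannot all be open trefoils with three crossings.

One may instead keep three preons for every fermion. By (4.11), exactly four of the twenty monomials of degree three can be knotted:
\begin{equation}
ab^2,\quad cd^2,\qquad c^2d,\quad a^2b . \tag{5.2}
\end{equation}
These are the two quarks and their charge conjugates. The leptons $a^3$ and $c^3$ are then necessarily unknotted. In this reading the decay $ab^2\to a+b^2$ considered in Ref.~1 cannot proceed by isotopy of the quark trefoil, because pieces with fewer than three crossings are unknots. The leptons have no such protection.

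\section{Knotted Preons as Colored Particles}

Since the three-preon fermions that can be knotted are just the colored ones, one may ask whether the knot also counts the colors. A Kauffman state$^{16}$ of an open diagram is a choice of one corner at each crossing such that each of the $N$ bounded regions receives exactly one. Let $G$ be the checkerboard graph, with a vertex for each shaded region and an edge for each crossing. The states correspond one to one with the spanning trees of $G$,$^{16}$ and we denote their number by $\kappa$. We now add the following hypothesis, which we do not derive:
\begin{center}
{\it A composite with diagram $L$ occurs in $\kappa(L)$ colors.}
\end{center}

Let all the fermions have $N\ge2$ preons, and normalize the charges by
\begin{equation}
t_3=-\frac{w}{2N},\qquad t_0=-\frac{\rho}{2N}. \tag{6.1}
\end{equation}
This agrees with Table 1 for $N=3$ and with the form of $Q_e$ in Eq.~(2.16) of Ref.~1. A doublet, $t_3=\mp\frac12$, consists of a diagram $L$ with $w=N$ and the diagram obtained by switching all its crossings. The two have the same $\rho$ and $\kappa$.

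The lepton doublet has a neutral member with $t_3=\frac12$, so that $\rho=N$. By (2.2) the connected graph formed by its Seifert circles and its $N$ crossings has at least $N+1$ vertices, and is therefore a tree. Every crossing is then nugatory, that is, a loop or a bridge of $G$, and $\kappa=1$. The leptons are color singlets.

For the quark doublet we allow any diagram with $w=N$ and no nugatory crossing. The $SU(2)^2\times U(1)$ anomaly involves only the doublets. For one doublet of each kind it cancels when $\sum\kappa t_0=0$, or
\begin{equation}
\kappa(L)\,\rho(L)=-N . \tag{6.2}
\end{equation}
In particular $\kappa(L)\le N$.

On the other hand, $G$ has $N$ edges and neither loops nor bridges, and such a graph has $\kappa\ge N$. This is the inequality behind the Bankwitz--Crowell bound$^{17}$ on the determinant of an alternating knot. We give a proof because the case of equality is needed.

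Suppose first that $G$ is a single block, so that any two edges lie on a common cycle. Fix a spanning tree $T$. Form a bipartite graph $B$ whose vertices are the $N$ edges of $G$, by joining each $f\notin T$ to the edges of $T$ on its fundamental cycle. Then $B$ is connected. Otherwise every cycle, being a sum of fundamental cycles modulo 2, would lie within one component of $B$. Each edge of $B$ gives a different spanning tree by a single exchange, so that $\kappa\ge1+(N-1)=N$.

If equality holds, $B$ is a tree. It cannot have two disjoint edges $(f_1,f_2)$ and $(f_3,f_4)$, with $f_1,f_3\in T$. For since $B$ has no 4-cycle, we could assume that $f_1$ is not on the fundamental cycle of $f_4$. Exchanging $f_1$ for $f_2$ would leave that cycle intact, and then exchanging $f_3$ for $f_4$ would give one more spanning tree. Thus $B$ is a star, and either $T$ or its complement is a single edge. So $G$ is a bundle of $N$ parallel edges or an $N$-cycle.

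If $G$ has several blocks, with $N_i\ge2$ edges, then $\kappa\ge\prod N_i\ge\sum N_i=N$. Equality requires exactly two blocks of two edges each. This is the graph of a connected sum of two Hopf links, which is not a knot.

The bundle and the cycle both give the standard projection of the $(2,N)$ torus link, which is a knot only for odd $N$. It has $\kappa=N$, and (6.2) then requires $\rho=-1$. Such a cut exists by (2.3). {\bf Under the hypothesis above, the anomaly cancels if and only if $N$ is odd and the quark is the standard diagram of $T(2,N)$, cut with $\rho=-1$.} There are then $N$ colors, and by (3.3) and (6.1)
\begin{equation}
\begin{array}{lll}
\mbox{down:} & a^{(N-1)/2}\,b^{(N+1)/2}, & Q=e\left(\frac1{2N}-\frac12\right),\\[4pt]
\mbox{up:} & c^{(N-1)/2}\,d^{(N+1)/2}, & Q=e\left(\frac1{2N}+\frac12\right).
\end{array} \tag{6.3}
\end{equation}
These are the known quark charges of the standard theory with $N$ colors.$^{18}$ The number of doublets, $N+1$, is even, as the global $SU(2)$ anomaly requires.$^{19}$ For $N=3$ one obtains the trefoil, the monomials $ab^2$ and $cd^2$, the charges $(-\frac e3,\frac{2e}3)$ and three colors, without using the observed quark charges.

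All of these results are kinematical. They provide no binding force, and the last one gives the number of colors but not the color gauge group. The right-handed singlets are not described, since $t_3=0$ requires even $N$. For knots other than those in (4.7) and (4.10) and their mirror images we have not determined the full set $I(K)$.

\vskip.5cm
\no{\bf References.}

\begin{enumerate}
\item R. J. Finkelstein, {\it Knots and Preons}, arXiv:0806.3105.
\item H. Harari, Phys. Lett. B{\bf 86}, 83 (1979); M. A. Shupe, {\it ibid.} B{\bf 86}, 87 (1979).
\item S. O. Bilson-Thompson, arXiv:hep-ph/0503213.
\item R. J. Finkelstein, arXiv:0901.1687, arXiv:1301.6440 and arXiv:1511.07919.
\item H. Whitney, Compositio Math. {\bf 4}, 276 (1937). For an arbitrary base point see Yu. Burman and M. Polyak, Geom. Dedicata {\bf 151}, 97 (2011).
\item M. Ozawa, {\it Ascending number of knots and links}, arXiv:0705.3337.
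\item A. Shimizu, {\it The warping degree of a knot diagram}, arXiv:0809.1334.
\item K. Murasugi, Trans. Amer. Math. Soc. {\bf 326}, 237 (1991).
\item H. Gruber, arXiv:math/0303273.
\item B. Trace, Proc. Amer. Math. Soc. {\bf 89}, 722 (1983).
\item J. Rasmussen, Invent. Math. {\bf 182}, 419 (2010).
\item H. R. Morton, Math. Proc. Cambridge Philos. Soc. {\bf 99}, 107 (1986).
\item J. Franks and R. F. Williams, Trans. Amer. Math. Soc. {\bf 303}, 97 (1987).
\item J. R. Stallings, Proc. Sympos. Pure Math. {\bf 32}, Part 2, 55 (1978).
\item P. Liu, Y. Diao and G. Hetyei, arXiv:1604.06127.
\item L. H. Kauffman, {\it Formal Knot Theory} (Princeton University Press, 1983).
\item R. H. Crowell, Illinois J. Math. {\bf 3}, 101 (1959).
\item R. Shrock, Phys. Rev. D{\bf 53}, 6465 (1996); O. B\"ar and U.-J. Wiese, Nucl. Phys. B{\bf 609}, 225 (2001).
\item E. Witten, Phys. Lett. B{\bf 117}, 324 (1982).
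\end{enumerate}

\end{document}
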